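\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\tr}{tr}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Pind}{\mathbb P_{\mathrm{ind}}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}[1]{\langle #1\rangle}

\title{Logical limit laws for permutation classes:\\
bounded tree-width, and failure for $4321$-avoiding permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the first-order limit law for $231$-avoiding permutations to all
finitely based permutation classes of bounded tree-width. These include the separable
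permutations and, more generally, all classes with finitely many simple permutations.
We then show that neither hypothesis can be removed. In particular, the limit law fails
for $4321$-avoiding permutations, and for every longer monotone pattern.
This disproves the conjecture of Braunfeld and Kukla that every proper permutation class
has a limit law, with a single forbidden pattern of the smallest possible size.
\end{abstract}

\section{Introduction}

\subsection{Background}

A permutation can be viewed as a finite set of points with two linear orders,
$<_P$ for positions and $<_V$ for values. First-order sentences in this language,
studied in \cite{ABF}, express properties such as containing a given pattern.
A \emph{permutation class} is a set $\cC$ of permutations closed under taking patterns.
It is \emph{proper} if it omits some permutation, and \emph{finitely based} if it is the
set $\Av(\pi_1,\dots,\pi_r)$ of permutations avoiding finitely many patterns.
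All classes below are infinite. We write $\cC_n$ for the set of elements of size $n$ and
$\sigma_n$ for a uniform random element of $\cC_n$. The class has a
\emph{logical limit law} if $\PP(\sigma_n\models\Psi)$ converges for every first-order
sentence $\Psi$.

The class of all permutations has no such law \cite{FW}. Braunfeld and Kukla \cite{BK}
obtained one for layered permutations and conjectured that every proper class has one.
Albert, Bouvel, F\'eray and Noy \cite{ABFN} proved this for $\Av(231)$, and \"Ozdemir
\cite{Oz} for $\Av(321)$. By symmetry, this covers all patterns of size $3$.
Recently Markstr\"om and R\"aty \cite{MR} confirmed the conjecture for all \emph{small}
classes, those of growth rate below $2.205\ldots$; the limits that occur there are
studied in \cite{FMRS}.

\subsection{Main results}

The \emph{adjacency graph} of a permutation has the points as vertices, one edge for each
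pair consecutive in position, and one edge for each pair consecutive in value.
A class has \emph{bounded tree-width} if the adjacency graphs of its elements do \cite{AR}.

\begin{theorem}\label{thm:positive}
Every finitely based permutation class of bounded tree-width has a logical limit law,
and all its limiting probabilities are algebraic numbers.
\end{theorem}

The hypotheses hold for every class with finitely many simple permutations \cite{AA,AR},
for instance for $\Av(231)$, for the separable permutations, and for all their subclasses.
They also hold for subclasses of substitution closures of geometric grid classes, and
hence for small classes \cite{ARV,Va}. Theorem~\ref{thm:positive} thus contains the
first-order limit laws for permutations of \cite{ABFN,BK,MR}. The two refinements
obtained in \cite{ABFN} for $\Av(231)$ are false at this level of generality:
in $\Av(132,213,231)$ the probability of being increasing is $1/n$, which tends to zero
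but not exponentially, and the set of limits is finite \cite{FMRS}.

Our second result shows that the conjecture itself is false. Logarithms are in base $2$,
and $\log^*n$ is the number of times that $\log$ must be applied to $n$ to reach a number
at most $1$.

\begin{theorem}\label{thm:negative}
Let $d\ge3$, and let $\sigma_n$ be uniform among the permutations of size $n$ avoiding
$(d+1)\,d\cdots 2\,1$. For every $\delta>0$ there is a first-order sentence $\Psi$ such
that, for all large $n$,
\[
\begin{aligned}
\PP(\sigma_n\models\Psi)&\le\delta &&\text{if }\log^*n\equiv5\pmod{100},\\
\PP(\sigma_n\models\Psi)&\ge1-\delta &&\text{if }\log^*n\equiv35\pmod{100}.
\end{aligned}
\]
In particular, $\Av(4321)$ has no logical limit law.
\end{theorem}

Together with \cite{Oz}, this settles the case of monotone patterns: for $k\ge2$, the class
$\Av(k\cdots21)$ has a logical limit law if and only if $k\le3$.
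The theorem is also sharp in that no sentence has lower limit $0$ and upper limit $1$
in these classes; see Section~\ref{sec:conclusion}.
We do not decide the question for the non-monotone patterns of size $4$.

By Theorem~\ref{thm:negative}, the tree-width hypothesis cannot be removed from
Theorem~\ref{thm:positive}. Neither can the other one.

\begin{proposition}\label{prop:basis}
Some permutation class of bounded tree-width has no logical limit law.
\end{proposition}

\emph{On the methods.}
As in \cite{ABFN}, which follows Woods \cite{Wo}, the proof of Theorem~\ref{thm:positive}
goes through algebraic generating series. We obtain them from tree automata; word automata
play a similar role in \cite{Br,MR}. The main difficulty is to exclude periodic behavior
without knowing anything about the dependency graph of the system of equations.
For this we prove a pattern theorem, in the spirit of \cite{Ke,AM}, that holds in every
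proper finitely based class.

For Theorem~\ref{thm:negative} we use the classical encoding of a permutation by two words,
which is also the starting point of \cite{HRS}. The idea of defeating convergence with a
small definable substructure that computes a slowly growing function of $n$ comes from
\cite{KS,SS}; see \cite{MSV} for Mallows permutations. Here the substructure is a
computation table, written in the sign of the commutator of two definable maps.

\section{Preliminaries}

\subsection{Logical types}\label{sec:types}

Two permutations have the same \emph{$k$-type} if they satisfy the same sentences of
quantifier depth at most $k$. There are finitely many $k$-types.
A \emph{run} is a monotone sequence of points that are consecutive both in position and
in value. We use two standard consequences of Ehrenfeucht--Fra\"iss\'e games
(see \cite{ABF}). First, the $k$-type of a direct sum $\sigma\oplus\tau$ is determined by
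those of $\sigma$ and $\tau$. Second, lengthening a run of at least $2^k$ points does not
change the $k$-type.

\subsection{Tree automata and algebraic series}\label{sec:algebraic}

Monadic second-order (MSO) logic also allows quantification over sets. By \cite{TW},
an MSO-definable set of finite ordered binary trees, labelled from a finite alphabet, is
recognized by a deterministic bottom-up automaton. Sorting trees by the state reached at
the root gives a proper polynomial system for their generating series by number of leaves.
The series of such a set is therefore algebraic over $\mathbb Q(z)$.
The next statement is \cite[Theorem D]{Fl}; see also \cite[Theorem VII.8]{FS}.

\begin{proposition}\label{prop:algebraic}
Let $\sum f_nz^n\in\mathbb Q[[z]]$ be algebraic and not a polynomial, with radius of
convergence $1/\gamma$. There are $\alpha\in\mathbb Q\setminus\{-1,-2,\dots\}$ and
algebraic numbers $\hat f_\omega$, not all zero and indexed by finitely many complex
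numbers $\omega$ of modulus $1$, such that
\[
f_n=\frac{\gamma^nn^\alpha}{\Gamma(\alpha+1)}
\Big(\sum_\omega \hat f_\omega\,\omega^{-n}+o(1)\Big).
\]
\end{proposition}

\subsection{Separators and sparse matrices}\label{sec:tools}

Suppose that the vertices of a graph of tree-width at most $s$ carry nonnegative weights.
Then they can be partitioned into sets $A,B,Z$ such that $|Z|\le s+1$, no edge joins $A$
to $B$, and each of $A$ and $B$ has at most two thirds of the total weight \cite{RS}.

We also need the Marcus--Tardos theorem \cite{MT}: for each permutation $\pi$ there is an
integer $c$ such that every $m\times m$ zero-one matrix avoiding the matrix of $\pi$ has at
most $cm$ ones.

\subsection{Permutations with no long decreasing subsequence}\label{sec:monotone}

Fix $d$, let $\cA_n$ be the set of permutations of size $n$ avoiding $(d+1)\cdots21$, and put
$a_n=|\cA_n|$. The Robinson--Schensted correspondence gives $a_n=\sum(f^\lambda)^2$, where
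$\lambda$ ranges over partitions of $n$ with at most $d$ rows and $f^\lambda$ counts standard
tableaux. By Regev \cite{Re}, for some $c_d>0$,
\begin{equation}\label{eq:regev}
a_n\sim c_d\,d^{2n}\,n^{-(d^2-1)/2}.
\end{equation}

The unitary group $U(d)$ acts by conjugation on
$M=\operatorname{End}(\mathbb C^d)=\mathbb C^d\otimes(\mathbb C^d)^*$, with character
$|\tr g|^2$. A permutation $\sigma$ of size $n$ permutes the factors of
$(\mathbb C^d)^{\otimes n}$, and so defines an invariant $T_\sigma\in M^{\otimes n}$.
The $T_\sigma$ with $\sigma\in\cA_n$ form a basis of the invariants; see \cite{BR}.
Indeed, by Schur--Weyl duality the invariants have dimension $a_n$ and are spanned by all
the $T_\sigma$. If $\sigma\notin\cA_n$, then antisymmetrizing over a decreasing subsequence
of length $d+1$ gives zero, which expresses $T_\sigma$ through lexicographically smaller
permutations. In particular $a_n=\int_{U(d)}|\tr g|^{2n}\,dg$.

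\section{Proof of Theorem~\ref{thm:positive}}

Let $\cC$ be finitely based, of tree-width at most $s$. Then $\cC$ is proper and is defined
by a first-order sentence. Fix a sentence $\Psi$, let $c_n=|\cC_n|$, and let $b_n$ count the
elements of $\cC_n$ that satisfy $\Psi$.

\subsection{A canonical tree encoding}

\begin{lemma}\label{lem:algebraic}
The series $B(z)=\sum b_nz^n$ and $C(z)=\sum c_nz^n$ are algebraic.
\end{lemma}

\begin{proof}
Let $\sigma\in\cC$ be nonempty. For a set $S$ of points, let $\partial S$ be the number of
edges of the adjacency graph that leave $S$. Put $W=12(s+3)$, and call $S$ \emph{narrow} if
$\partial S\le W$. We claim that a narrow set $S$ with at least two points splits into two
nonempty narrow sets.

If $\partial S\le W-4$, we split off any point, since degrees are at most $4$. Otherwise,
give each point of $S$ a weight equal to its number of edges leaving $S$, give the other
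points weight zero, and take $A,B,Z$ as in Section~\ref{sec:tools}. The sets
$S_1=S\cap(A\cup Z)$ and $S_2=S\cap B$ satisfy
\[
\partial S_i\le\tfrac23W+4(s+1)<W-4 .
\]
So both are narrow and neither equals $S$, which proves the claim.

Start from the set of all points and split repeatedly, always choosing the split for which
the indicator word of $S_1$, read by position, is lexicographically least. This gives a
binary tree whose leaves are the points. In each of the two orders, a narrow set consists
of at most $W+1$ maximal intervals. Label each internal node by the way in which the maximal
intervals of its two children are concatenated to form its own, in both orders.
The labels come from a finite alphabet. We call the result the \emph{canonical tree}
of~$\sigma$.

Conversely, take a labelled tree in which the numbers of intervals declared by parents and
children agree, and in which the root and the leaves have one interval in each order.
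Performing the concatenations gives two linear orders on the leaves, hence a permutation.
The canonical tree of $\sigma$ gives back $\sigma$. These orders are MSO-definable in the
tree: to compare two leaves, follow the index of the interval containing each of them up
to their lowest common ancestor.

Consequently an MSO sentence on the tree can say that the decoded permutation lies in $\cC$
and satisfies $\Psi$, that the intervals declared at each node are the maximal intervals of
its set of leaves, and that each split is the least split into nonempty narrow sets.
This sentence has exactly $b_n$ models with $n$ leaves, so $B$ is algebraic by
Section~\ref{sec:algebraic}. Taking $\Psi$ to be a tautology gives the result for $C$.
\end{proof}

\subsection{Long runs are abundant}

Let $k\ge2$ bound the quantifier depths of $\Psi$ and of the sentence defining $\cC$, and
put $L=2^k$. A run is \emph{long} if it has at least $L$ points. Lengthening a long run
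affects neither membership in $\cC$ nor the truth of $\Psi$. Let $\nu(\sigma)$ be the number
of points of $\sigma$ that lie in long runs. The next lemma uses only that $\cC$ is proper
and finitely based.

\begin{lemma}\label{lem:runs}
Uniformly in $\eta>0$, we have $\PP(\nu(\sigma_n)\le\eta n)=O(\eta+1/n)$.
\end{lemma}

\begin{proof}
Let $c$ be the Marcus--Tardos constant of a permutation outside $\cC$. Put $R=8cL^2$ and
$R'=32cR^2$, and let $\sigma\in\cC_n$ with $n\ge R'$. For $q\in\{R,R'\}$, cut the matrix of
$\sigma$ into horizontal and vertical strips of width $q$, the last ones possibly narrower.
Call their intersections $q$-cells. At most $c\lceil n/q\rceil\le2cn/q$ of these are nonempty.

It follows that at most $n/4$ points lie in $R$-cells with at most $L^2$ points. Call a point
\emph{lonely} if its $R'$-cell has at most $2R$ points. There are at most $4cRn/R'$ lonely
points, so at most $8cR^2n/R'=n/4$ points share a strip of width $R$ with a lonely point.
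Hence there are at least $n/2$ points $x$ whose $R$-cell has more than $L^2$ points and whose
two strips of width $R$ contain no lonely point.

For such an $x$, choose a monotone sequence of $L$ points in its $R$-cell, by the
Erd\H{o}s--Szekeres theorem. Delete all other points of the two strips; there are fewer than
$2R$ of them. In the resulting permutation $\sigma^\circ\in\cC$ the chosen points form a long
run. Lengthen it to obtain $\sigma'\in\cC_n$, and let $x'$ be its first point.
Deleting a point creates at most two new pairs that are consecutive in both orders, so
$\nu(\sigma')\le\nu(\sigma)+O(1)$.

The map $(\sigma,x)\mapsto(\sigma',x')$ has fibers of bounded size. Indeed, $(\sigma',x')$
leaves $O(1)$ possibilities for $\sigma^\circ$. A deleted point $y$ is not lonely, so its
$R'$-cell contains a surviving point $y^\circ$. In one of the two orders, $y^\circ$ is within
distance $R+R'$ of $x'$, which leaves $O(1)$ possibilities for $y^\circ$ in $\sigma^\circ$.
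In both orders, $y$ is within distance $R'$ of $y^\circ$. So there are $O(1)$ ways to reinsert
the deleted points, and then $O(1)$ choices for $x$.

Since $x'$ lies in a long run of $\sigma'$, counting pairs gives
\[
\frac n2\,\big|\{\sigma\in\cC_n:\nu(\sigma)\le\eta n\}\big|=O\big((\eta n+1)\,c_n\big).\qedhere
\]
\end{proof}

\subsection{Removing the periodic terms}

Apply Proposition~\ref{prop:algebraic} to $C$, obtaining $\gamma\ge1$, $\alpha$ and
$(\hat c_\omega)$. We have $0\le b_n\le c_n$, and a nontrivial finite sum
$\sum\hat f_\omega\omega^{-n}$ does not tend to zero. So $b_n$ has an expansion with the same
$\gamma$ and $\alpha$, and with algebraic coefficients $\hat b_\omega$, possibly all zero.

\begin{lemma}\label{lem:aperiodic}
If $\omega\ne1$, then $\hat b_\omega=\hat c_\omega=0$.
\end{lemma}

\begin{proof}
It suffices to treat $\hat b_\omega$, as $\Psi$ may be a tautology. Choose an integer $j\ge0$
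with $\alpha+j>0$, and put $E(z)=\sum_{n\ge1} n^{\alpha+j}(\gamma z)^n$.
As $z\uparrow1/\gamma$, we have $E(z)\to\infty$ and $E(\omega'z)=o(E(z))$ for every fixed
$\omega'\neq1$ of modulus $1$. Therefore
\begin{equation}\label{eq:abel}
\frac{(\omega z)^jB^{(j)}(\omega z)}{E(z)}\longrightarrow\frac{\hat b_\omega}{\Gamma(\alpha+1)} .
\end{equation}

The maximal runs of a permutation $\sigma$ partition its points. Let $r(\sigma)$ be the number
of long ones. The \emph{core} of $\sigma$ is obtained by shortening each of them to length $L$,
which does not merge any runs. The permutations with core $\tau$ are obtained by
independently lengthening its $r(\tau)$ long runs, and all have the $k$-type of $\tau$. Thus
\[
B(z)=\sum_{\tau}z^{|\tau|}(1-z)^{-r(\tau)},
\]
where $\tau$ ranges over the cores in $\cC$ that satisfy $\Psi$.
Put $\theta=(1-z)/|1-\omega z|\le1$. Leibniz's rule, applied to each term, gives
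\begin{equation}\label{eq:damping}
\big|z^jB^{(j)}(\omega z)\big|\le\sum_{\sigma\in\cC}\theta^{r(\sigma)}|\sigma|^jz^{|\sigma|}.
\end{equation}
Fix $\eta\in(0,1)$. By Lemma~\ref{lem:runs}, the permutations with
$\nu(\sigma)\le\eta|\sigma|$ contribute at most $(O(\eta)+o(1))E(z)$ to \eqref{eq:damping}.
We claim that the others contribute $o(E(z))$.

If $\gamma=1$, this holds because they have $r(\sigma)\ge1$ and $\theta\to0$.
If $\gamma>1$, then $\theta$ tends to some $\theta_0<1$. Fix $r_0$. The permutations with
$r(\sigma)>r_0$ contribute at most $(O(\theta_0^{r_0})+o(1))E(z)$. A permutation of size $n$
with $\nu(\sigma)>\eta n$ and $r(\sigma)\le r_0$ has a core of size at most $(1-\eta)n+Lr_0$.
There are at most $n^{O(1)}\gamma^{(1-\eta)n}$ such permutations, so their total contribution
is bounded. Letting $r_0\to\infty$ proves the claim.

By \eqref{eq:abel}, we get $\hat b_\omega=O(\eta)$ for every $\eta$, so $\hat b_\omega=0$.
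\end{proof}

Since the $\hat c_\omega$ are not all zero, $\hat c_1\neq0$. Hence
$b_n/c_n\to\hat b_1/\hat c_1$, which proves Theorem~\ref{thm:positive}.

\subsection{The finite basis hypothesis cannot be removed}

\begin{proof}[Proof of Proposition~\ref{prop:basis}]
Recall that the connected components of the inversion graph of a permutation are its
$\oplus$-indecomposable blocks. Let $\mathcal D$ be the $\oplus$-closed class of permutations
whose inversion graph has maximum degree at most $3$, with at most one vertex of degree $3$ in
each component. A \emph{fork} is a permutation whose inversion graph is a path (on at least two
vertices) with two extra leaves attached to each end. Forks form the standard infinite antichain
built on increasing oscillations. They are not in $\mathcal D$, but all their proper patterns are.

If each point of $\sigma$ is in at most three inversions, then $|\sigma(i)-i|\le3$ for all $i$.
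Two consequences follow. The adjacency graph has tree-width at most $7$. Moreover there are at
most $64$ possibilities for the set $\sigma(\{1,\dots,i\})$, so the numbers
$d_n=|\mathcal D_n|$ satisfy $d_{i+j}\le64\,d_id_j$.

Choose forks $\pi_j$ and integers $N_j\ge|\pi_j|$ with $|\pi_{j+1}|>N_j+1$, and put
\[
\cC=\mathcal D\cup\bigcup_j\{\alpha\oplus\pi_j\oplus\beta:\ \alpha,\beta\in\mathcal D,\
|\alpha|+|\pi_j|+|\beta|\le N_j\}.
\]
This is a class of bounded tree-width. For $n=N_j+1$ we have $\cC_n=\mathcal D_n$.
For $n=N_j$ and $m=|\pi_j|$,
\[
|\cC_n\setminus\mathcal D_n|=\sum_{i=0}^{n-m}d_i\,d_{n-m-i}\ge\frac{n-m+1}{64^2\,d_m}\,d_n .
\]
This exceeds $j\,d_n$ if $N_j$ is chosen large enough after $\pi_j$. The first-order sentence
``some $\oplus$-indecomposable block has two points that are each in three inversions''
therefore has probability $0$ at $N_j+1$, and probability tending to $1$ along $N_j$.
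\end{proof}

\section{Proof of Theorem~\ref{thm:negative}}

Fix $d\ge3$. Write $\PP_n$ for the uniform measure on $\cA_n$, and
$\dist{x}=\min(x,n-x)$ for $0\le x\le n$. We shall define a set of positions $z$ at which a
formula can read $\log^*\dist z$ modulo $100$, with an error of at most $4$. From left to right
these readings rise and then fall, and the sentence $\Psi$ examines their peak.

\subsection{Words and walks}

The \emph{rank} of a point of $\sigma\in\cA_n$ is the length of the longest decreasing
subsequence ending there. It lies in $[d]=\{1,\dots,d\}$ and is first-order definable.
Let $u,v\in[d]^n$ list the ranks by position and by value, respectively. Points of equal rank
form an increasing sequence. So the $i$th letter $j$ of $u$ and the $i$th letter $j$ of $v$
come from the same point, and $(u,v)$ determines $\sigma$.

Let $U_j(x)$ and $V_j(x)$ count the letters $j$ among the first $x$ letters of $u$ and $v$.
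Define walks $X,Y,S$ in $\mathbb Z^d$, and two scalar functions, by
\begin{gather*}
X_j(x)=dU_j(x)-x,\qquad Y_j(x)=dV_j(x)-x,\qquad S=X-Y,\\
w=S_1-S_d,\qquad \rho=(S_2-S_d)/w\quad(\text{when }w\neq0).
\end{gather*}
The coordinates of $S$ sum to zero, and $S(0)=S(n)=0$. Let $h(x)$ be the number of $i\le x$
with $\sigma(i)>x$. Then $h(x)=\sum_j(U_j(x)-V_j(x))^+$. Writing $\|\cdot\|$ for the maximum
norm, we deduce that
\begin{equation}\label{eq:hS}
\|S(x)\|\ge2h(x).
\end{equation}

\subsection{Two estimates for the uniform measure}

Let $\Pind$ be the measure under which all letters of $u$ and $v$ are independent and uniform.
By \eqref{eq:regev}, every event $\mathcal E$ concerning $(u,v)$ satisfies
\begin{equation}\label{eq:crude}
\PP_n(\mathcal E)\le O(n^{d^2/2})\,\Pind(\mathcal E).
\end{equation}
Near the two ends of the words we need a bound that does not depend on $n$.

\begin{lemma}\label{lem:transfer}
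There are $\kappa,c>0$, depending only on $d$, such that the following holds for all large $t$
and all $n\ge t$. If $\mathcal E$ depends only on the first $t$ letters of $u$ and $v$, or only
on their last $t$ letters, then $\PP_n(\mathcal E)\le t^\kappa(\Pind(\mathcal E)+e^{-ct})$.
\end{lemma}

\begin{proof}
Put $s=4t$ and $n'=t^3$. By \eqref{eq:crude} we may assume $n>n'$. The \emph{upper corner} of a
permutation is the $s\times s$ submatrix given by its last $s$ positions and its $s$ largest
values. The \emph{lower corner} is defined symmetrically. We first show that
\begin{equation}\label{eq:corner}
\PP_n(\mathcal F)\le t^{O(1)}\,\PP_{n'}(\mathcal F)
\end{equation}
for every event $\mathcal F$ determined by one corner. Rotation by a half-turn preserves
$\cA_n$, so it is enough to treat the upper corner.

Let $(P,Q)$ be the Robinson--Schensted tableaux of $\sigma$. Call the $s$ largest entries of
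each tableau \emph{big}, and let $\alpha,\beta\in[d]^s$ list the rows in which they lie.
Then $(\alpha,\beta)$ determines the upper corner. To see this, undo the last $s$ insertions;
$\beta$ tells us in which row each reverse bumping path starts. The entry leaving that row is its
largest big entry, if it has one. A big entry entering a row displaces the largest smaller big
entry of that row, if there is one, and otherwise displaces an entry that is not big. An entry
that is not big never displaces a big one. So we can follow the rows of all big entries of $P$,
and we know which of them is ejected at each step.

Write $\lambda-\alpha$ for $\lambda$ with one box removed from row $\alpha_i$ for each $i$, and
put $f^{\lambda-\alpha}=0$ if this is not a partition. By Cauchy--Schwarz and \eqref{eq:regev},
\[
\PP_n(\alpha,\beta)\le\frac1{a_n}\sum_\lambda f^{\lambda-\alpha}f^{\lambda-\beta}
\le\frac{a_{n-s}}{a_n}=O(d^{-2s}).
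\]
On the other hand, choose a partition $\lambda$ of $n'$ with $d$ rows of length $n'/d+O(s)$,
consecutive rows differing by at least $s$. Boxes can be removed from $\lambda$ according to any
sequence of $s$ rows. The resulting shape $\mu$ has rows of length $n'/d+O(\sqrt{n'})$, so the
hook length formula and Stirling's formula give $f^\mu\ge d^{n'-s}t^{-O(1)}$. Since
$a_{n'}\le d^{2n'}$, we get $\PP_{n'}(\alpha,\beta)\ge d^{-2s}t^{-O(1)}$ for all $(\alpha,\beta)$.
This proves \eqref{eq:corner}.

Now let $\mathcal E$ depend on the first $t$ letters. Let $\mathcal T$ be the event that all
points of value at most $t$ have position at most $2t$, and all points of position at most $2t$
have value at most $4t$. The lower corner determines $\mathcal T$. On $\mathcal T$ it also
determines the first $t$ letters of both words, since the rank of a point depends only on the
points to its left. If $\mathcal T$ fails, then $V_j(t)>U_j(2t)$ or $U_j(2t)>V_j(4t)$ for some
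$j$, and this has exponentially small probability under $\Pind$. We conclude by applying
\eqref{eq:corner} to $\mathcal F=\mathcal E\cup\mathcal T^c$, and then \eqref{eq:crude} at size $n'$.

For the last $t$ letters, let $\mathcal T$ say that the last $t$ positions carry values among the
$2t$ largest, and that the $2t$ largest values occur in the last $4t$ positions. The same argument
applies, since the rank of a point is also determined by the points above it.
\end{proof}

\begin{lemma}\label{lem:cut}
For $0<x<n$ and every integer $m\ge0$, at most $(m+1)^{2d^2}a_xa_{n-x}$ elements of $\cA_n$
satisfy $h(x)\le m$.
\end{lemma}

\begin{proof}
We use the notation of Section~\ref{sec:monotone}. Let $\Lambda$ be the set of irreducible
representations of $U(d)$ occurring in $M^{\otimes m}$. As $M$ contains the trivial representation,
$\Lambda$ includes those occurring in $M^{\otimes h}$ for $h\le m$.

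The tensor $T_\sigma$ is a product of $n$ copies of the invariant vector of
$\mathbb C^d\otimes(\mathbb C^d)^*$, the $i$th copy joining the factors $i$ and $\sigma(i)$ of
$M^{\otimes n}$. If $h(x)=h$, then $2h$ copies join the first $x$ factors to the others, $h$ in each
direction. Inserting the copies internal to the first $x$ factors defines an equivariant map
$\iota:M^{\otimes h}\to M^{\otimes x}$, and
$T_\sigma\in\operatorname{im}(\iota)\otimes M^{\otimes(n-x)}$.

So the linearly independent tensors $T_\sigma$ with $\sigma\in\cA_n$ and $h(x)\le m$ are invariants
of $M'\otimes M^{\otimes(n-x)}$, where $M'$ is the sum of the isotypic components of
$M^{\otimes x}$ indexed by $\Lambda$. These invariants have dimension
$\sum_{\lambda\in\Lambda}m_x(\lambda)\,m_{n-x}(\lambda^*)$, where $m_x(\lambda)$ is the multiplicity
of $\lambda$ in $M^{\otimes x}$. We have
\[
m_x(\lambda)=\int_{U(d)}|\tr g|^{2x}\,\overline{\chi_\lambda(g)}\,dg\le a_x\dim\lambda .
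\]
Finally, $\sum_{\lambda\in\Lambda}(\dim\lambda)^2$ is the dimension of the space of matrix
coefficients of $M^{\otimes m}$. These are polynomials of degree $m$ in the entries of $g$ and of
degree $m$ in their conjugates, so the sum is at most $(m+1)^{2d^2}$.
\end{proof}

\subsection{Typical permutations}

Put $\eps=1/(2d^2)$. Let $\mathbf e\in\mathbb R^d$ have coordinates $e_2=1-1/d$ and $e_j=-1/d$ for
$j\neq2$. Given a constant $C_0$ and integers $K,t_0$, we call $\sigma\in\cA_n$ \emph{typical} if the
following hold for every $x$ with $t=\dist x\ge t_0$.
\begin{enumerate}
\item[(T1)] $h(x)\ge t^\eps$.
\item[(T2)] If $t^\eps\le r\le t$ and $|y-x|\le r$, then $\|X(y)-X(x)\|$ and $\|Y(y)-Y(x)\|$ are at
most $r^{3/5}$.
\item[(T3)] Let $N\in[t^\eps,t^{2/3}]$ be an integer, and let $Z:[0,N]\to\mathbb R$ have $Z(0)=0$ and
Lipschitz constant at most $(\log t)^{1/3}N^{-1/2}$. Then there is a block
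$[x_1,x_1+N]\subseteq[x,x+N^{5/4}]$ such that, for $y=0,\dots,N$,
\[
\|X(x_1+y)-X(x_1)-Z(y)\mathbf e\|\le C_0\sqrt N,\qquad \|Y(x_1+y)-Y(x_1)\|\le C_0\sqrt N .
\]
\item[(T4)] For each $q\in\{0,\dots,K\}$, each of the intervals $[\sqrt t,t]$ and $[n-t,n-\sqrt t]$
contains an integer $y$ with $|K(S_2-S_d)(y)-q\,w(y)|>5|w(y)|$.
\end{enumerate}

\begin{lemma}\label{lem:typical}
One can choose $C_0$ and $K$, depending only on $d$, so that the probability of being typical tends
to $1$ as $t_0\to\infty$, uniformly in $n$.
\end{lemma}

\begin{proof}
We show that each condition fails at a given $x$ with probability $O(t^{-2})$. This suffices, as each
$t$ corresponds to at most two values of $x$. For (T1), Lemma~\ref{lem:cut} and \eqref{eq:regev} give
the bound $O(t\cdot t^{-(d^2-1)/2})=O(t^{-3})$.

The other conditions split into events that depend on the first $2t$ or the last $2t$ letters. For the
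second interval in (T4), we use $S(n)=0$ to express $S$ through the last letters. By
Lemma~\ref{lem:transfer}, it is enough to bound the failure probabilities under $\Pind$ by
$O(t^{-\kappa-2})$. For (T2), Hoeffding's inequality gives $t^{O(1)}\exp(-\Omega(t^{\eps/5}))$.

\emph{Condition \textup{(T3)}.} Fix $N$, $Z$ and one block. Let $\mathcal E$ be the event that the two
inequalities hold with $C_0-1$ in place of $C_0$. Put $\delta_i=Z(i)-Z(i-1)$. Let $\mathbb Q$ be the
product measure under which the $i$th letter of $u$ in the block equals $j$ with probability
$(1+\delta_ie_j)/d$, while $v$ stays uniform. Under $\mathbb Q$, the two processes inside the norms are
martingales with bounded increments. Kolmogorov's inequality gives $\mathbb Q(\mathcal E)\ge1/2$ for a
suitable $C_0=C_0(d)$. By Cauchy--Schwarz,
\[
\frac14\le\Pind(\mathcal E)\ \EE_{\mathrm{ind}}\Big[\Big(\frac{d\mathbb Q}{d\Pind}\Big)^2\Big]
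\le\Pind(\mathcal E)\prod_{i=1}^N(1+\delta_i^2)\le\Pind(\mathcal E)\,e^{(\log t)^{2/3}} .
\]
So $\Pind(\mathcal E)\ge t^{-o(1)}$. There are $\lfloor N^{1/4}\rfloor$ disjoint blocks, and all of them
fail with probability at most $\exp(-t^{\eps/4-o(1)})$. For each $N$, the admissible functions $Z$ have a
$\sqrt N$-net, for the uniform norm, of size $\exp(O((\log t)^{1/3}))$. A union bound over $N$ and over
the net gives the result.

\emph{Condition \textup{(T4)}.} By symmetry we treat the first interval. Fix $q$ and put
$L=S_2-S_d-(q/K)w$. Under $\Pind$, the pair $(L,w)$ is a centered random walk. Its steps are bounded, and
the variance of a step of $L$ is bounded below, by positive constants depending only on $d$. Put
$x_{-1}=0$ and $x_i=4^i\lceil\sqrt t\,\rceil$ for $0\le i\le J=\lfloor(\log t)/5\rfloor$, and let
\[
\xi_i=\frac{L(x_i)-L(x_{i-1})}{\sqrt{x_i}},\qquad\zeta_i=\frac{w(x_i)-w(x_{i-1})}{\sqrt{x_i}} .
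\]
The pairs $(\xi_i,\zeta_i)$ are independent. If the condition fails, then $|L(x_i)|\le5|w(x_i)|/K$ for
all $i$, whence
\[
\sum_i|\xi_i|\le\frac32\sum_i\frac{|L(x_i)|}{\sqrt{x_i}}
\le\frac{15}{2K}\sum_i\frac{|w(x_i)|}{\sqrt{x_i}}\le\frac{15}K\sum_i|\zeta_i| .
\]
By the Markov and Cauchy--Schwarz inequalities, this has probability at most
\[
\prod_{i=0}^J\EE\,e^{|\zeta_i|-K|\xi_i|/15}
\le\prod_{i=0}^J\big(\EE\,e^{2|\zeta_i|}\big)^{1/2}\big(\EE\,e^{-2K|\xi_i|/15}\big)^{1/2}.
\]
The first expectation on the right is $O(1)$ by Hoeffding's inequality. By the central limit theorem, the
second is $O(1/K)$ once $t$ is large in terms of $K$. Both implied constants depend only on $d$. So for a
large enough $K=K(d)$, the product is at most $t^{-\kappa-2}$ for all large $t$.
\end{proof}

From now on $C_0$ and $K$ are fixed, $\sigma$ is typical, and the argument is deterministic. All estimates
are uniform in $n$ and $\sigma$, and $o(\cdot)$ refers to $\dist x\to\infty$. We take $t_0$ as large as
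needed.

\subsection{Definable translations}

Let $\varphi_j(x)$ be the value of the last point of rank $j$ with position at most $x$. Let $\psi_j(y)$ be
the position of the last point of rank $j$ with value at most $y$. If there is no such point, the result is
$1$ by convention. When the points exist, $V_j(\varphi_j(x))=U_j(x)$ and $U_j(\psi_j(y))=V_j(y)$, that is,
\begin{equation}\label{eq:exact}
\varphi_j(x)=x+X_j(x)-Y_j(\varphi_j(x)),\qquad\psi_j(y)=y+Y_j(y)-X_j(\psi_j(y)).
\end{equation}
We identify points with their positions and write powers for iterates. For $1\le p<K$, put
\begin{gather*}
F=\psi_d\circ\varphi_1,\qquad G=\psi_d\circ\varphi_2,\qquad\beta_p(x)=|K\rho(x)-p|,\\
H_p(x)=\max\big\{y:\ \min(F^p(y),G^K(y))\le\max(F^p(x),G^K(x))\big\}.
\end{gather*}
The maps $F,G,H_p:[n]\to[n]$ are nondecreasing and first-order definable, and $H_p(x)\ge x$. Locally they
are close to translations.

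\begin{lemma}\label{lem:local}
Let $t=\dist x\ge t_0$ and $w=w(x)$. Then
\[
t^\eps\le w\le4t^{3/5},\qquad\|S(x)\|\le(1+o(1))w,\qquad-o(1)\le\rho(x)\le1+o(1).
\]
For $|y-x|\le w^{3/2}$ we have $\rho(y)=\rho(x)+O(w^{-1/10})$ and, with errors $O(w^{9/10})$,
\[
\varphi_j(y)\approx y+S_j(x),\quad F(y)\approx y+w,\quad G(y)\approx y+\rho(x)w,\quad
H_p(y)\approx y+\beta_p(x)w .
\]
\end{lemma}

\begin{proof}
Put $\mu=\|S(x)\|$. By (T1) and \eqref{eq:hS}, $\mu\ge2t^\eps$. By (T2) with $r=t$, and since
$S(0)=S(n)=0$, we have $\mu\le2t^{3/5}$. We may thus apply (T2) with $r=10\mu^{3/2}$. For $y,y'$ within
distance $r$ of $x$, it gives $S(y)=S(x)+O(\mu^{9/10})$ and
\[
d\big(V_j(y')-U_j(y)\big)=y'-y-S_j(x)+O(\mu^{9/10}).
\]
Since $U_j$ and $V_j$ are nondecreasing, it follows that for $|y-x|\le9\mu^{3/2}$ the points defining
$\varphi_j(y)$ and $\psi_j(y)$ exist, and
\begin{equation}\label{eq:phipsi}
\varphi_j(y)=y+S_j(x)+O(\mu^{9/10}),\qquad\psi_j(y)=y-S_j(x)+O(\mu^{9/10}).
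\end{equation}
Each point of rank $j+1$ has a point of rank $j$ above it and to its left, so
$\varphi_1(x)>\dots>\varphi_d(x)$. Hence $S_j(x)\ge S_{j+1}(x)-O(\mu^{9/10})$ for all $j<d$. As the
$S_j(x)$ sum to zero, we obtain $(1-o(1))\mu\le w\le2\mu$, and also the bounds on $\rho(x)$. In particular
$w^{3/2}\le3\mu^{3/2}$. The remaining estimates follow by composing \eqref{eq:phipsi} a bounded number of
times, and using monotonicity in the case of $H_p$.
\end{proof}

\subsection{Computation tables inside a typical permutation}

Fix a deterministic one-tape Turing machine with the following behavior. Started on a blank tape of
$m\ge2$ cells whose two end cells are flagged, it stays on the tape and halts in a state that records
$\log^*m$ modulo $100$. Such a machine exists because this function is computable in space $O(m)$.

Write its configurations as words of length $m$ over an alphabet $\{1,\dots,D-2\}$. The \emph{table of
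width $m$} is the concatenation $c_0c_1c_2\cdots$ of the successive configurations, the halting one being
repeated forever. A halting state appears within the first $D^m$ configurations. The letter $c_{i+m}$ is a
fixed function of $c_{i-1},c_i,c_{i+1}$, where the outer neighbor of a flagged cell is ignored.

Fix $p$ and write $H=H_p$. Call a position $x$ \emph{positive} if
\[
\Delta(x):=\varphi_2(F(x))-\varphi_1(G(x))>0 .
\]
A \emph{mark} is a positive position $x$ such that no positive $y<x$ has $H(y)\ge x$. Its \emph{color} is
the least $c\in\{1,\dots,D-2\}$ such that $H^c(x)$ is not positive. Its \emph{link} is the first mark $x'$
with $H(x')\ge F(x)$. Colors and links may be undefined. All these notions are first-order definable.

A \emph{$p$-certificate of width $m$} is a sequence $z_0<\dots<z_Q$ of consecutive marks, with
$Q\ge m\ge2$, such that:
\begin{enumerate}
\item[(C1)] the link of $z_i$ is $z_{i+m}$, for $0\le i\le Q-m$;
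\item[(C2)] $z_{i+1}\le H^{D+1}(z_i)$, for $0\le i<Q$;
\item[(C3)] the colors spell a prefix of the table of width $m$ that contains a halting state.
\end{enumerate}
The starting point $z_0$ determines the width. For each $a$, the statement ``a $p$-certificate starts at
$z_0$, and its width $m$ has $\log^*m\equiv a\pmod{100}$'' is first-order. Indeed, quantify over $z_{Q-m}$
and $z_Q$. Condition (C1) says that the link map is an increasing bijection from the marks in
$[z_0,z_{Q-m}]$ onto the marks between the link of $z_0$ and $z_Q$. Given (C1), condition (C3) says that
the marks from $z_0$ up to, but excluding, its link spell an initial configuration, that the local rule
holds along links, and that a halting state occurs. This state gives $a$.

\begin{lemma}\label{lem:existence}
Let $t=\dist x\ge t_0$, $w=w(x)$ and $2\le m\le\log\log\log t$. If $\beta_p(x)=1/(Dm)+O(w^{-1/10})$, then a
$p$-certificate starts in $(x,x+w^{3/2}]$.
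\end{lemma}

\begin{proof}
Put
\[
b=\frac w{Dm},\qquad T=D^m,\qquad N=(T+8)w,\qquad A=\sqrt N\log\log t .
\]
Since $T\le(\log\log t)^{O(1)}$, we have $t^\eps\le N\le t^{2/3}$ and $N^{5/4}\le w^{3/2}$. By
Lemma~\ref{lem:local}, for $|y-x|\le w^{3/2}$,
\begin{equation}\label{eq:steps}
H(y)=y+b+o(b),\qquad F(y)=y+Dmb+o(b).
\end{equation}

We first prescribe the sign of $\Delta$. Let $c_0\cdots c_{mT-1}$ be the beginning of the table of width
$m$, and put
\[
y_i=3w+iDb,\qquad\Omega=\bigcup_{0\le i<mT}\big[y_i,\ y_i+(c_i-\tfrac12)b\big]\subseteq[3w,(T+3)w].
\]
These intervals are separated by gaps of length at least $5b/2$. Let $\tau(y)$ be the signed distance from
$y$ to the boundary of $\Omega$, positive inside $\Omega$, divided by $b$ and truncated to $[-1,1]$. Define
$Z$ on $[0,N]$ by
\[
Z(y)=-Ay/w\quad(0\le y\le w),\qquad Z(y+w)=Z(y)+A\tau(y).
\]
As $\tau(0)=-1$, the function $Z$ is continuous. Its Lipschitz constant is at most
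\[
(T+8)A/b=(T+8)^2Dm\,(\log\log t)\,N^{-1/2}\le(\log t)^{1/3}N^{-1/2}.
\]
So (T3) provides a block $[x_1,x_1+N]\subseteq[x,x+w^{3/2}]$. Write $\tilde Z(z)=Z(z-x_1)$ and
$s_j=S_j(x_1)$.

Let $z\in I=[x_1+2w,\,x_1+N-3w]$. By Lemma~\ref{lem:local}, all positions and values met in computing
$\Delta(z)$ lie in the block. From \eqref{eq:exact} and (T3) we get, with errors $O(\sqrt N)$,
\begin{align*}
F(z)&\approx z+s_1-s_d+e_1\tilde Z(z)-e_d\tilde Z(F(z)),\\
G(z)&\approx z+s_2-s_d+e_2\tilde Z(z)-e_d\tilde Z(G(z)),\\
\Delta(z)&\approx\big(F(z)+s_2+e_2\tilde Z(F(z))\big)-\big(G(z)+s_1+e_1\tilde Z(G(z))\big).
\end{align*}
Since $d\ge3$, we have $e_1=e_d=e_2-1$. Substituting the first two lines in the third gives
\[
\Delta(z)=\tilde Z(F(z))-\tilde Z(z)+O(\sqrt N)=A\,\tau(z-x_1)+O(\sqrt N),
\]
where the second equality uses $F(z)=z+w+O(w^{9/10})$ and the Lipschitz bound. As $\sqrt N=o(A)$, the
positive positions of $I$ are exactly those in $x_1+\Omega$, except possibly within distance $o(b)$ of its
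boundary.

Let $z_i=x_1+y_i+o(b)$ be the first positive position associated with the $i$th interval. All earlier
positive positions are smaller than $z_i-2b$, so $z_i$ is a mark, by \eqref{eq:steps} and the monotonicity
of $H$. Every other positive position of $I$ has a positive position less than $b/2$ before it, and is not
a mark. By \eqref{eq:steps}, the mark $z_i$ has color $c_i$, its link is $z_{i+m}$ when $i+m<mT$, and (C2)
holds. Thus $z_0,\dots,z_{mT-1}$ is a certificate.
\end{proof}

\subsection{Reading the scale}

Certificates of small width carry no information about $n$. We avoid them by looking near a zero of
$\beta_p$, where the steps of $H_p$ are much shorter than those of $F$, so that (C2) forces a large width.

Put $t_1=t_0^2$. A position $z$ with $\dist z\ge t_1$ is a \emph{$p$-crossing} if exactly one
$y\in\{z,z+1\}$ satisfies $F^p(y)\le G^K(y)$. It is a \emph{crossing} if it is a $p$-crossing for some
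$1\le p<K$. By Lemma~\ref{lem:local}, for $\dist z\ge t_0$ and $y\in\{z,z+1\}$,
\begin{equation}\label{eq:sign}
G^K(y)-F^p(y)=(K\rho(z)-p)\,w(z)+O(w(z)^{9/10}).
\end{equation}
In particular, $\beta_p(z)=O(w(z)^{-1/10})$ at a $p$-crossing.

\begin{lemma}\label{lem:crossings}
For every integer $t\in[t_1^2,n/2]$, both $[\sqrt t,t]$ and $[n-t,n-\sqrt t]$ contain a crossing.
\end{lemma}

\begin{proof}
Take any integer $y$ in the interval, and $q\in\{0,\dots,K\}$ within distance $1$ of $K\rho(y)$. By (T4),
the interval contains $y'$ with $|K\rho(y')-K\rho(y)|>4$. Both values lie in $[-o(1),K+o(1)]$, so some
$p\in\{1,\dots,K-1\}$ lies between them, at distance at least $1$ from each. By \eqref{eq:sign},
$G^K-F^p$ has opposite signs at $y$ and $y'$.
\end{proof}

\begin{lemma}\label{lem:reading}
Let $z$ be a $p$-crossing. Then some $p$-certificate starts at or before $z$. If $m^*$ is the width of the
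one that starts last, then $|\log^*m^*-\log^*\dist z|\le4$.
\end{lemma}

\begin{proof}
Put $t=\dist z$. There is $x'\le z$ with $\beta_p(x')>5$ such that $\sqrt t\le\dist y\le t^2$ for all
$y\in[x',z]$. This follows from (T4) with $q=p$, applied to $[\sqrt t,t]$ if $z=t$ or $t^2>n/2$, and to
$[n-t^2,n-t]$ otherwise. In particular $w(y)\ge t^{\eps/2}$ on $[x',z]$.

Put $m=\lfloor\log\log\log\sqrt t\rfloor$, so that $\beta_p(z)<1/(2Dm)$. Let $x$ be the last position of
$[x',z]$ with $\beta_p(x)\ge1/(Dm)$. Then $x<z$, and Lemma~\ref{lem:local} gives
$\beta_p=1/(Dm)+O(w(x)^{-1/10})$ throughout $[x,x+w(x)^{3/2}]$. So this interval ends before $z$. By
Lemma~\ref{lem:existence}, a $p$-certificate starts in $(x,z]$.

Let $z_0,z_1,\dots$ be a $p$-certificate with $z_0\le z$ as large as possible, and put $w=w(z_0)$. Since
$z_0>x$, we have $\beta_p(z_0)<1/(Dm)$. Therefore $H_p(y)\le y+2w/(Dm)$ on $[z_0,z_0+w]$. On the other hand,
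by (C1), (C2) and monotonicity,
\[
H_p^{(D+1)m^*+1}(z_0)\ge H_p(z_{m^*})\ge F(z_0)\ge z_0+w/2 .
\]
Hence $(D+1)m^*+1\ge Dm/4$, and so $m^*\ge m/8\ge\log\log\log\log t$.

For the upper bound, $z_{m^*-1}$ precedes the link of $z_0$, so $z_{m^*-1}\le H_p(z_{m^*-1})<F(z_0)$. Thus
$m^*\le F(z_0)-z_0\le2w\le t^2\le2^t$. We conclude that $\log^*t-4\le\log^*m^*\le\log^*t+1$.
\end{proof}

\subsection{Concluding the proof of non-convergence}\label{sec:conclusion}

Given $\delta$, choose $t_0$ large enough for all the estimates above, and such that $\sigma_n$ is typical
with probability at least $1-\delta$ for every $n$.

For a crossing $z$, take the least $p$ for which it is a $p$-crossing, and let $m^*$ be as in
Lemma~\ref{lem:reading}. The \emph{level} of $z$ is $\ell(z)=\log^*m^*$, and its \emph{zone} is
$\lfloor\ell(z)/10\rfloor$. Since $t_1$ is a constant, being a crossing is first-order definable. So is the
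level modulo $100$, and hence the zone modulo $10$. Let $\Psi$ be the following sentence:
\begin{quote}
there are crossings $z<z'<z''$ whose zones are congruent to $1$, $3$ and $1$ modulo $10$, respectively,
such that no crossing in $[z,z'']$ has a zone divisible by $10$.
\end{quote}

Let $\sigma$ be typical and $n$ large. We record three consequences of Lemmas~\ref{lem:crossings}
and~\ref{lem:reading}.
\begin{enumerate}
\item[(a)] The zones of consecutive crossings $y,y'$ differ by at most $1$. Indeed, suppose that
$\dist y\le\dist{y'}$. Then $\dist{y'}\le(\dist y+1)^2$, as otherwise Lemma~\ref{lem:crossings} would give a
crossing between them. So $\log^*\dist y$ and $\log^*\dist{y'}$ differ by at most $1$, and the levels differ
by at most $9$.
\item[(b)] The first and the last crossing have levels at most $\log^*(t_1^2)+4$.
\item[(c)] All levels are at most $\log^*n+4$. A crossing $z^*$ that maximizes $\dist{z^*}$ satisfies
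$\dist{z^*}\ge\sqrt{\lfloor n/2\rfloor}$, so $\ell(z^*)\ge\log^*n-5$.
\end{enumerate}

Suppose that $\log^*n=100a+35$. By (c), the zone of $z^*$ is $10a+3$, and no zone is larger. By (a) and (b),
there are crossings of zone $10a+1$ on both sides of $z^*$. The nearest ones, together with $z'=z^*$,
witness $\Psi$.

Suppose instead that $\log^*n=100a+5$, so that $z^*$ has zone $10a$, and assume that $z,z',z''$ witness
$\Psi$. By (a), their zones are $10a'+1$, $10a'+3$ and $10a'+1$ for a single integer $a'$. Thus $\ell(z')$
exceeds both $\ell(z)$ and $\ell(z'')$ by at least $11$. By Lemma~\ref{lem:reading}, $\dist{z'}$ exceeds both
$\dist z$ and $\dist{z''}$. As $x\mapsto\dist x$ is unimodal, $z^*$ lies in $[z,z'']$. But its zone is
divisible by $10$, a contradiction. So $\Psi$ is false in $\sigma$. This completes the proof of
Theorem~\ref{thm:negative}.\qed

\medskip
\emph{The oscillation cannot reach both $0$ and $1$.}
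Suppose that a sentence of quantifier depth $k$ has probability tending to $1$ along $(n_i)$ and to $0$
along $(n_i')$. Choose $R$ such that each $k$-type $e$ occurring in the class has a representative $\tau_e$
of size at most $R-2^k$. After passing to subsequences, a fixed type $e$ is most frequent in every
$\cA_{n_i-R}$, and a fixed type $f$ is most frequent in every $\cA_{n_i'-R}$. Consider the permutations
\[
\sigma\oplus\mathrm{id}_{R-|\tau_f|}\oplus\tau_f\qquad\text{and}\qquad
\tau_e\oplus\mathrm{id}_{R-|\tau_e|}\oplus\sigma',
\]
where $\sigma\in\cA_{n_i-R}$ has type $e$ and $\sigma'\in\cA_{n_i'-R}$ has type $f$. By
Section~\ref{sec:types} they all have the same $k$-type. By \eqref{eq:regev}, they make up proportions of
$\cA_{n_i}$ and of $\cA_{n_i'}$ that are bounded away from zero. This is a contradiction.

\end{document}
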